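# Safety Staffing of Parallel Server Networks with General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmedi, Arapostathis and Pang showed that the sign of a system-wide safety staffing (SWSS) parameter decides whether a Markovian multiclass multi-pool network on a tree can be stabilized uniformly in the Halfin–Whitt regime. They conjectured that the criterion persists for non-exponential service times. We prove this, assuming only that the service times have finite means. Even for the GI/GI/N queue, tightness was previously known only under a moment of order $1+\epsilon$. When the arrivals are Poisson and the service times have densities, we also construct a stabilizing policy that is both nonpreemptive and work conserving.

## 1. Introduction

In the Halfin–Whitt regime, the capacity of a service system of size $n$ differs from its load by a term of order $\sqrt n$ (Halfin and Whitt 1981). A basic question is whether the steady-state congestion can be kept of order $\sqrt n$ as well.

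Much is known for exponential service times. Gamarnik and Stolyar (2012) treat one multiclass pool, and Stolyar (2015b) treats the ‘N’ network. For arbitrary trees under strictly subcritical load, Stolyar and Yudovina (2012) and Stolyar (2015a) prove tightness under the leaf activity priority rule. Hmedi, Arapostathis and Pang (2023), henceforth HAP, treat arbitrary trees in the Halfin–Whitt regime. They define the SWSS parameter $\vartheta_p$ and show that work-conserving preemptive policies give tight stationary distributions if $\vartheta_p>0$. They also show that the $n$th system is unstable if its own parameter $\vartheta_p^n$ is not positive. Their paper ends with the conjecture that positive SWSS is necessary and sufficient for general service times.

For general service times, Gamarnik and Goldberg (2013) prove tightness for the GI/GI/N queue under moments of order $2+\epsilon$. Li and Goldberg (2017) lower the service moment to $1+\epsilon$ and leave the finite-mean case unresolved. With several classes, even the long-time behavior of the fluid model is delicate; see Atar et al. (2021).

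We prove the conjecture for all service laws with finite mean. Sufficiency can be obtained by dedicating servers to classes, but this leaves servers idle while compatible jobs wait. Preemption can remove this defect. Removing it without preemption is harder, because a server lent to another class cannot be recalled, and most of the paper concerns this problem. To our knowledge, the resulting theorem is new for general trees even with exponential service times.

Our work-conserving policy normally follows leaf activity priority. We prove only that this rule is locally stable, and that it leaves the neighborhood of equilibrium very rarely. When it does, the policy waits for a random surge of arrivals to build a large backlog, and uses the backlog to steer the servers back to equilibrium. The wait may be very long, but it is negligible compared with the time between failures.

Several ingredients are borrowed.

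- The comparison queue of Section 5 is the one used by Gamarnik and Goldberg (2013).
- The convolution equations follow Krichagina and Puhalskii (1997) and Reed (2009).
- The priority rule, and the passage from the fluid scale to finer scales, follow Stolyar and Yudovina (2012). Lemma 7 is a pathwise version of a fact familiar from their work and from dynamic matching (Kerimov, Ashlagi and Gurvich 2025).
- Inequality (22) adapts Garsia's (1965) proof of the maximal ergodic theorem.

*Organization of the paper.* Section 2 describes the model and states the main theorem. Section 3 derives balance equations. Section 4 proves instability, Section 5 proves stability for arbitrary service laws, and Section 6 treats the work-conserving nonpreemptive policy.

### 1.1. Notation

The constants $C,c>0$ do not depend on $n$ or on time, and may change from line to line. The increment of a process $X$ over an interval $I$ is $X(I)$. Processes vanish at negative times, $*$ denotes convolution, and $\delta_0$ is the unit mass at $0$. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm and $\|\cdot\|$ for the $L^1$ or total variation norm of a kernel. Long-run averages are denoted by

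$$\overline{\mathbb E}\,\xi=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,\xi(t)\,dt,\qquad \overline{\mathbb P}(B_t)=\overline{\mathbb E}\,\mathbf 1_{B_t},\qquad [\![\xi]\!]=(\overline{\mathbb E}\,\xi^2)^{1/2}.$$

For a kernel $b$ on $\mathbb R_+$, Young's inequality gives $[\![b*\xi]\!]\le\|b\|\,[\![\xi]\!]$.

We use the following inequality (Pinelis 1994, Theorem 4.1). If $d_k$ are martingale differences with $|d_k|\le1$, and $V$ is the sum of their conditional variances, then with an absolute constant $C$,

$$\Big\|\sum_kd_k\Big\|_q\le C\big(\sqrt q\,\|V^{1/2}\|_q+q\big),\qquad q\ge2.\tag{1}$$

## 2. Model Description and Summary of the Results

The classes $i\in\mathcal I$ and the pools $j\in\mathcal J$ are the nodes of a tree with edge set $\mathcal E$. Pool $j$ can serve class $i$ when $e=(i,j)\in\mathcal E$. There is no abandonment. In the $n$th system, the arrival rates, pool sizes and service rates satisfy

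$$\frac{\lambda_i^n-n\lambda_i}{\sqrt n}\to\hat\lambda_i,\qquad \frac{N_j-n\nu_j}{\sqrt n}\to\hat\nu_j,\qquad \sqrt n\,(\mu_e^n-\mu_e)\to\hat\mu_e,$$

where $\lambda_i,\nu_j,\mu_e>0$. As in HAP, we assume complete resource pooling: there are $z_e^*>0$ with $\sum_{e\ni j}z_e^*=\nu_j$ and $\sum_{e\ni i}\mu_ez_e^*=\lambda_i$. Put $\lambda_e=\mu_ez_e^*$ and $x_i^*=\sum_{e\ni i}z_e^*$.

The arrival processes $A_i$ are independent stationary renewal processes, obtained by speeding up fixed processes. Their interarrival times are positive and have finite variances, not all zero. A service on edge $e$ lasts $S_e/\mu_e^n$, where $S_e>0$ has a fixed law with mean one. Its distribution function is $F_e$, and $\bar F_e=1-F_e$.

A *nonpreemptive policy* decides when to start jobs, and on which servers. It may idle, randomize, and use the whole past, including the service times of jobs already started. It cannot see future arrivals. Each service time is drawn when the service starts, independently of the arrival processes, the randomization and the earlier service times.

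Let $K_e$ and $D_e$ count starts and departures on $e$, and let $Z_e=K_e-D_e$. The queue lengths, idle servers and headcounts are

$$Q_i=A_i-\sum_{e\ni i}K_e,\qquad Y_j=N_j-\sum_{e\ni j}Z_e,\qquad X_i=Q_i+\sum_{e\ni i}Z_e.$$

The totals are denoted by $K$, $Q$ and $Y$, and $\hat X=(X-nx^*)/\sqrt n$. The system starts empty. A policy is *work conserving* if $Q_i\wedge Y_j=0$ on every edge.

### 2.1. The System-Wide Safety Staffing Parameter

Deleting an edge splits the tree into the side containing its class and the side containing its pool. For a node $v$, let $H_v$ be the convolution of the functions $\bar F_e$ over all edges $e$ that have $v$ on their class side. An empty convolution is $\delta_0$. Put $w_i=\|H_i\|$ and $y_j=\|H_j\|$. Then

$$H_i=H_j*\bar F_e\quad\text{and}\quad w_i\mu_e^n=y_j\qquad\text{for }e=(i,j).\tag{2}$$

The kernels are nonnegative and converge in norm as $n\to\infty$. Each $H_i$ is a bounded function that is positive on some interval $(0,\epsilon)$.

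For a positive probability vector $p$, summing the constraints in Definition 1 of HAP with these weights gives

$$\vartheta_p^n=\frac{\sigma_n}{\sqrt n\,\langle w,p\rangle},\qquad \sigma_n:=\sum_jy_jN_j-\sum_iw_i\lambda_i^n,\qquad \vartheta_p=\lim_n\vartheta_p^n.$$

The reader may take this as the definition of the SWSS.

### 2.2. Summary of the Results

We call a sequence of policies *uniformly stabilizing* if

$$\lim_{r\to\infty}\limsup_{n\to\infty}\ \overline{\mathbb P}\Big(\int_t^{t+1}|\hat X(s)|\,ds>r\Big)=0.\tag{3}$$

This makes sense for non-Markov policies. By Markov's inequality within each unit window, it implies the same statement for $|\hat X(t)|$.

**Theorem 1.** *Let the service laws be arbitrary, with finite means.*

*(a) If $\vartheta_p>0$, there is a uniformly stabilizing sequence of nonpreemptive policies. If the law of $S_{(i,j)}$ does not depend on $j$, there is also a uniformly stabilizing sequence of work-conserving preemptive-resume policies.*

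*(b) If $\vartheta_p>0$, the arrivals are Poisson, and the service laws have densities, there is a uniformly stabilizing sequence of policies that are both nonpreemptive and work conserving.*

*(c) If $\vartheta_p\le0$, then under every sequence of nonpreemptive policies and for every $r$,*

$$\overline{\mathbb P}\Big(\int_t^{t+1}|\hat X(s)|\,ds\le r\Big)\longrightarrow0\qquad\text{as }n\to\infty.$$

*For fixed $n$, under every nonpreemptive policy, $Q(t)\to\infty$ a.s. if $\vartheta_p^n<0$. If $\vartheta_p^n=0$ and the arrivals are Poisson, then $\overline{\mathbb P}(Q(t)\le\ell)=0$ for every $\ell$.*

*With Poisson arrivals, the nonpreemptive policies in (a) and (b) give positive recurrent Markov processes for large $n$, and the stationary laws of $\hat X$ are tight.*

Thus uniform stabilization by nonpreemptive policies is possible if and only if $\vartheta_p>0$. The exponential tails in HAP's theorem cannot be retained, since they fail for the M/GI/N queue with Pareto service times (Li and Goldberg 2017).

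## 3. Balance Equations

The policy in this section is any nonpreemptive policy. Let $J_t=\int_t^{t+1}Y(s)\,ds$.

**Lemma 1.** *For fixed $n$, almost surely,*

$$\sum_jy_j\int_0^tY_j\,ds=\sigma_nt+\sum_iw_iQ_i(t)+o(t).\tag{4}$$

*Consequently, $\overline{\mathbb E}\big[J_t\mathbf 1\{\inf_{[t,t+1]}Q\le\ell\}\big]\le C\sigma_n^+$ for every finite $\ell$, with $C$ independent of $\ell$.*

*Proof.* There are $O(t)$ starts by time $t$, and the longest of their service times is $o(t)$. The strong law gives $\int_0^tZ_e\,ds=K_e(t)/\mu_e^n+o(t)$. Multiply by $y_j$, sum, and use (2) to get (4).

Now apply (4) at the last time in $[0,T+1]$ at which $Q\le\ell$. The integral over $[0,T]$ of the quantity in brackets is then at most $C\sigma_n^+T+o(T)$. The quantity is bounded, so Fatou's lemma finishes the proof. ∎

Write $Z_e=\bar F_e*dK_e-M_e$, where

$$M_e(t)=\sum_{k:\,s_k\le t}\big(\bar F_e(t-s_k)-\mathbf 1\{\tau_k>t-s_k\}\big).$$

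Here $s_k$ and $\tau_k$ are the start times and service times on $e$. For fixed $t$, this is a sum of martingale differences in the order of the starts, even conditionally on the entire arrival processes.

**Lemma 2.** *For $2\le q\le n$ and all $t$,*

$$\|M_e(t)\|_q\le C\sqrt{qn},\qquad \|K(t,t+1]\|_q\le Cn.$$

*The first bound also holds if only the starts on a given set of servers, or after a given time $t_0$, are counted. It holds conditionally on the arrival processes and on the service times drawn by time $t_0$.*

*Proof.* The conditional variances sum to at most $\bar F_e*dK_e=Z_e+M_e\le Cn+|M_e|$. By (1), the number $m=\|M_e(t)\|_q$ satisfies $m\le C\sqrt{q(n+m)}+Cq$. This gives the first bound and its variants. If $\bar F_e(\ell)\ge1/2$, then $K_e(t-\ell,t]\le2(Z_e+M_e)(t)$, which gives the second. ∎

**Lemma 3.** *Fix $t_0$, and let primes refer to jobs started after $t_0$. With all processes restricted to $(t_0,\infty)$,*

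$$\sum_iH_i*(dA_i-dQ_i)=\sum_jH_j*\sum_{e\ni j}(Z_e'+M_e').\tag{5}$$

*Proof.* By (2), both sides equal $\sum_{e=(i,j)}H_i*dK_e'$. ∎

**Lemma 4.** *Fix $n$. Suppose that the arrivals are Poisson and $\overline{\mathbb P}(Q(t)\le\ell)>0$. There is $L$ such that, for every $L'$, the following event has positive $\overline{\mathbb P}$: $Q(t)\le\ell$, nothing arrives in $(t,t+L']$, and each job served during this interval needs at most $L$ more units of service time.*

*Proof.* The long-run mean number of jobs in service with residual time above $L$ is at most $\sum_i\lambda_i^n\sum_e\mathbb E(S_e/\mu_e^n-L)^+$. This tends to $0$ as $L\to\infty$. For large $L$, the event that $Q(t)\le\ell$ and all residual times are at most $L$ therefore has positive $\overline{\mathbb P}$. Given this event and the past, the remaining requirements have probability at least $\exp(-L'\sum_i\lambda_i^n)\min_eF_e(L)^\ell>0$. ∎

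## 4. Instability

*Proof of Theorem 1(c).* If $\sigma_n<0$, then (4) gives $Q(t)\to\infty$. Suppose $\sigma_n=0$ and the arrivals are Poisson. For large $L'$, the event in Lemma 4 forces a fixed positive amount of idleness while $Q\le\ell$. This contradicts Lemma 1 unless $\overline{\mathbb P}(Q(t)\le\ell)=0$.

Now let $\vartheta_p\le0$, so that $\sigma_n^+=o(\sqrt n)$. We have $Q\le Y+C\sqrt n\,(1+|\hat X|)$. By Lemma 1, it suffices to show for every $r$ that

$$\overline{\mathbb P}\Big(\int_t^{t+1}Q\,ds\le r\sqrt n\Big)\to0.\tag{6}$$

Let $\mathcal F$ contain the history up to $t$, the service times already drawn, and the next arrival epoch of each class. Take $t_0=t$ in (5) and integrate over $[t,t+1]$. The sum $\sum_{e\ni j}Z_e'$ equals $N_j-Y_j$ minus the number of older jobs still in pool $j$, which is $\mathcal F$-measurable. Hence

$$V:=\sum_i\int_t^{t+1}H_i(t+1-s)Q_i(s)\,ds=\Phi+\mathcal A+\mathcal Y-\mathcal N,\tag{7}$$

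where the terms are as follows.

- $\Phi$ is $\mathcal F$-measurable, and $\Phi\ge cQ(t)-Cn$.
- $\mathcal A=\sum_i\int_0^1H_i(1-s)\big(A_i(t,t+s]-\lambda_i^ns\big)\,ds$.
- $\mathcal Y=\sum_j\int_t^{t+1}H_j*Y_j\,ds$, so $0\le\mathcal Y\le CJ_t$.
- $\mathcal N=\sum_j\int_t^{t+1}H_j*\sum_{e\ni j}M_e'\,ds$. By Lemma 2, $\mathbb E[\mathcal N^2\mid\mathcal F,A]\le Cn$.

Let $\Omega\in\mathcal F$ be the event that each class has its next arrival within time $n^{-2/3}$. Its probability tends to one, uniformly in $t$. By the functional central limit theorem for renewal processes, the conditional law of $\mathcal A/\sqrt n$ converges, uniformly on $\Omega$, to a nondegenerate normal law.

Fix $\epsilon>0$. Choose $a$ so that, for large $n$,

$$\mathbb P(|\mathcal A|+|\mathcal N|>a\sqrt n)\le\epsilon,\qquad \mathbb P(|\mathcal N|>a\sqrt n\mid\mathcal F,A)\le\tfrac12.$$

On the event in (6) we have $V\le C_1r\sqrt n$ for a constant $C_1$. By (7), that event has probability at most $\mathbb P(B_t)+\epsilon+o(1)$, where

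$$B_t=\Omega\cap\{\Phi\le(C_1r+a)\sqrt n\}.$$

On $B_t$, the event $\{\mathcal A\le-(C_1r+2a+1)\sqrt n,\ |\mathcal N|\le a\sqrt n\}$ has conditional probability at least some $c(r,\epsilon)>0$. When it occurs, $V\ge0$ forces $\mathcal Y\ge\sqrt n$. Also $Q(t)\le Cn$ on $B_t$ for large $n$. Lemma 1 gives

$$c(r,\epsilon)\,\overline{\mathbb P}(B_t)\le C\sigma_n^+/\sqrt n\to0.$$

Since $\epsilon$ is arbitrary, (6) follows. ∎

## 5. Stability for Arbitrary Service Laws

We start with a single queue.

**Proposition 1.** *Consider FCFS queues, started empty, with $N\asymp n$ servers and service times $S/\mu^n$. Here $S>0$, $\mathbb ES=1$ and $\mu^n\to\mu>0$. Let the arrivals be stationary with rate $\Lambda\le\mu^nN-\beta\sqrt n$, where $\beta>0$, and suppose that*

$$\mathbb E\sup_{s\le L}|A(0,s]-\Lambda s|^2\le CnL,\qquad L\ge1.\tag{8}$$

*Then $\lim_{r\to\infty}\limsup_n\sup_t\mathbb P(\sup_{[t,t+1]}Q>r\sqrt n)=0$.*

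*Proof.* Consider a modified queue in which a server that finds no waiting job performs an independent dummy service. Initially each server holds a dummy job with the equilibrium residual time. The completions then form a sum $D=\sum_{k\le N}D^k$ of i.i.d. stationary renewal processes, independent of $A$.

Give the real jobs the same service times in both queues. By induction, each starts no later in the original queue. Indeed, when a job starts in the modified queue, fewer than $N$ of its predecessors remain there, and so the same is true in the original queue. Extending $A$ and $D$ to the whole line, we obtain

$$Q(t)\le\sup_{s\le t}\,(A-D)(s,t].$$

Let $\Xi$ be $A-D$ centered at its mean. Divide $(-\infty,t+1]$ into blocks of length $L\ge1$, numbered backwards. Let $\Xi_k$ be the increment over block $k$, and let $O_k$ be the supremum of $|\Xi(I)|$ over its subintervals. Then

$$\sup_{[t,t+1]}Q\le\beta\sqrt n+O_1+\sup_{k\ge1}\Big\{\sum_{l<k}\Xi_l+O_k-\beta\sqrt n\,(k-1)L\Big\}.\tag{9}$$

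Hopf's maximal inequality states that a stationary sequence satisfies $\mathbb P(\sup_kk^{-1}\sum_{l\le k}\Xi_l>a)\le\mathbb E|\Xi_1|/a$. Thus

$$\mathbb P\Big(\sum_{l\le k}\Xi_l>\tfrac12\beta\sqrt n\,kL\text{ for some }k\Big)\le\frac CL\big(L+\operatorname{Var}D^1(0,L]\big)^{1/2}.\tag{10}$$

The right side tends to $0$ as $L\to\infty$, uniformly in $n$. This needs only a finite mean: $D^1(0,L]/L$ converges a.s., and it is bounded in $L^4$ because renewal counts on unit intervals have all moments.

Next, $\mathbb EO_1^2\le C_Ln$. For the arrivals this is (8). For $D$, let $T_{k,l}$ be the $l$th renewal of server $k$. Apply the Dvoretzky–Kiefer–Wolfowitz bound, which says that the empirical counting function of $m$ i.i.d. points has mean squared uniform error $O(m)$, conditionally on the number of $T_{k,l}$ in $[0,L]$. It gives

$$\mathbb E\sup_{s\le L}\Big|\sum_k\big(\mathbf 1\{T_{k,l}\le s\}-\mathbb P(T_{k,l}\le s)\big)\Big|^2\le CN\,\mathbb P(T_{1,l}\le L).$$

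These probabilities decay geometrically in $l$, so Minkowski's inequality proves the claim. Therefore

$$\mathbb P\big(O_k>\sqrt n\,(r+\tfrac12\beta(k-1)L)\text{ for some }k\big)\le C_L\sum_{k\ge0}(r+\tfrac12\beta kL)^{-2}.$$

Combine this with (9) and (10). Let $r\to\infty$ and then $L\to\infty$. ∎

*Proof of Theorem 1(a).* As in HAP, solve the tree equations

$$\sum_{e\ni j}N_e=N_j,\qquad \sum_{e\ni i}\mu_e^nN_e=\lambda_i^n+\vartheta_p^np_i\sqrt n.$$

They are consistent by the definition of $\vartheta_p^n$, and $N_e=nz_e^*+O(\sqrt n)$. Round to integers, preserving the pool sizes. Dedicate $N_e$ servers to edge $e$. Route class-$i$ jobs independently to the edges $e\ni i$, with probabilities proportional to $\mu_e^nN_e$.

Each edge is now an FCFS queue with spare capacity of exact order $\sqrt n$. Condition (8) holds for renewal processes with finite variance, by Doob's inequality and Wald's identity, and independent thinning preserves it. So Proposition 1 controls the queue $Q_e$ of each edge.

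For fixed large $n$, the supremum in (9) is finite by the strong law, so $Q_e(t)/t\to0$ in probability. By (4) applied to this edge, its number $Y_e$ of idle servers satisfies $\overline{\mathbb E}\,Y_e=O(\sqrt n)$. Since $X_i-nx_i^*=\sum_{e\ni i}(Q_e-Y_e)+O(\sqrt n)$, condition (3) follows.

Suppose now that the law of $S_{(i,j)}$ does not depend on $j$. In the preemptive-resume model, a class-$i$ job has a size with this law, and pool $j$ processes it at speed $\mu_{(i,j)}^n$. Simulate the dedicated policy with the same jobs. Give each unfinished job that is in service in the simulation its simulated server. Then match the remaining jobs and servers until no compatible pair is left.

This policy is work conserving. Every job leaves no later than in the simulation, so its size is known by the time the simulation needs it. Hence each $X_i$ is bounded above by its simulated value.

The work done on each class is at least the simulated amount, and is therefore $\lambda_i^nt+o(t)$. By (2), $\overline{\mathbb E}\,Y=O(\sqrt n)$. The inequality

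$$X_i-nx_i^*\ge-Y-\sum_{k\ne i}(X_k-nx_k^*)^+-C\sqrt n$$

now gives (3). ∎

## 6. Stability under a Work-Conserving Nonpreemptive Policy

Throughout this section, $\vartheta_p>0$, the arrivals are Poisson, and $F_e$ has density $f_e$. Simultaneous events have probability zero and are ignored.

### 6.1. The Policy

Fix an edge $e_*=(\hat\imath,\hat\jmath)$ and call its endpoints the *roots*. Deleting $e_*$ leaves two rooted trees, which define children and parents. We also call each root the parent of the other, but not its child. Let $e(v)$ be the edge joining $v$ to its parent.

The *stock* $W_v$ of a node is $Q_i$ for a class and $Y_j$ for a pool. Let $W$ be the total stock of the non-root nodes.

*The priority rule.* A job arriving at a class, or a server freed at a pool, is matched with the stock of a child if possible, and otherwise with the stock of the parent if possible. Ties are broken in a fixed order.

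*The ownership rules.* For a non-root class $i$, let $i^+$ be the parent of its parent. Let $d(i)$ be the number of steps $i\mapsto i^+$ needed to reach $\hat\imath$, and put $\varepsilon_i=\varepsilon\kappa^{d(i)}$. Divide the servers into groups $g$ with $n\nu_g+o(n)$ servers, as follows.

- Each non-root class $i$ has a *swing group* in its parent pool, with $\nu_g=2\varepsilon_i$.
- Each edge $e=(i,j)$ has a *fixed group* in pool $j$, owned by $i$. If $i$ is a child of $j$, then $\nu_g=z_e^*-\varepsilon_i$. Otherwise $\nu_g=z_e^*-\sum_{i'}\varepsilon_{i'}$, where the sum is over the children of $j$.

Under rule $\mathsf O(\ell)$, the swing group of $i$ is owned by $i$ when $Q_i>\ell n$, and by $i^+$ otherwise. A freed server takes a job of its owner if one is waiting, and otherwise any compatible waiting job. An arriving job takes any compatible idle server. These choices are made in a fixed order.

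Let $c_i$ be the sum of $\mu_e\nu_g$ over the groups owned by $i$, where $e$ joins $i$ to the pool of $g$. Put $\gamma_i=\mu_{e(i)}\varepsilon_i/2$. Fix $\kappa\in(0,1)$ so small that, whoever owns the other swing groups,

$$c_i\ge\lambda_i+\gamma_i\ \text{ if $i$ owns its swing group},\qquad c_i\le\lambda_i-\gamma_i\ \text{ otherwise}.\tag{11}$$

*The policy* starts in Stage 0 and cycles through four stages.

- **Stage 0.** Use $\mathsf O(0)$ until $Q_{\hat\imath}\ge\Theta n$ and $Q_i\le C_0n$ for all $i\ne\hat\imath$.
- **Stage 1.** Use $\mathsf O(\infty)$ for time $T_1$.
- **Stage 2.** Use $\mathsf O(\theta')$ for time $T_2$.
- **Stage 3.** Use the priority rule until $W>\theta n$ or the system is empty.

The policy is nonpreemptive and work conserving. Its constants do not depend on $n$. They are chosen below, in the order $\theta,\theta',\varepsilon,C_0,T_1,T_2,\Theta$.

### 6.2. Linear Equations and Fluid Limits

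Let $\chi(t)=\exp(-t)\mathbf 1\{t\ge0\}$ and $a_e=\delta_0-f_e+\bar F_e$. Then $\bar F_e=a_e*\chi$. The Laplace transform of $a_e$ is $(1+s)(1-\hat f_e(s))/s$, which has no zero in $\operatorname{Re}s\ge0$.

By the Paley–Wiener theorem, an element of $\delta_0+L^1(\mathbb R_+)$ with this property has a convolution inverse of the same form (Gripenberg et al. 1990, Chapter 2, Theorem 4.1). The kernels $a_e$ converge in norm as $n\to\infty$, and hence so do their inverses.

Put $x_e=\chi*dK_e$ and $G_i=\chi*dQ_i=Q_i-\chi*Q_i$. Then

$$\sum_{e\ni i}x_e=\alpha_i-G_i,\qquad \sum_{e\ni j}a_e*x_e=\beta_j-Y_j,\tag{12}$$

where $\alpha_i=\chi*dA_i$ and $\beta_j=N_j+\sum_{e\ni j}M_e$.

Solve (12) from the leaves upward. Each $x_e$ with $e\ne e_*$ is a sum of convolutions of the right sides at *non-root* nodes with kernels of bounded norm. The equation at $\hat\imath$ gives $x_{e_*}$ once $G_{\hat\imath}$ is known.

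Define $b_{\hat\jmath}=\delta_0$ and $b_i=b_j*a_e$ for $e=(i,j)$. The total masses of $b_i$ and $b_j$ are $w_i/y_{\hat\jmath}$ and $y_j/y_{\hat\jmath}$. Convolving (12) with these kernels and subtracting gives

$$a_{e_*}*G_{\hat\imath}-Y_{\hat\jmath}=\xi:=\sum_ib_i*\alpha_i-\sum_jb_j*\beta_j-\sum_{i\ne\hat\imath}b_i*G_i+\sum_{j\ne\hat\jmath}b_j*Y_j.\tag{13}$$

Here $a_{e_*}*G_{\hat\imath}=Q_{\hat\imath}-f_{e_*}*Q_{\hat\imath}$, which is nonpositive when $Q_{\hat\imath}=0$. Work conservation therefore implies

$$0\le Y_{\hat\jmath}\le\xi^-.\tag{14}$$

**Lemma 5.** *Under any work-conserving nonpreemptive policy, let $I$ be an interval of length $u\le1$, and let $2\le q\le nu$. For large $n$,*

$$\|K(I)\|_q\le Cnu,\qquad \|A_i(I)-\lambda_i^nu\|_q+\|D_e(I)-\hat D_e(I)\|_q\le C\sqrt{qnu},$$

*where $\hat D_e(I)=\int f_e(r)K_e(I-r)\,dr$. The constant does not depend on $q$, $u$ or the policy.*

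*Proof.* The bound on $A_i$ is the usual Poisson moment bound. Let $m<\infty$ be the supremum of $\|K(I)\|_q$ over intervals of length $u$ that end before a given time.

Split $f_e$ into a fixed bounded function of compact support and a remainder of norm at most $1/(4|\mathcal E|)$. Lemma 2 gives $\|\hat D_e(I)\|_q\le Cnu+m/(4|\mathcal E|)$. The difference $D_e(I)-\hat D_e(I)$ is a martingale sum whose conditional variances total at most $\hat D_e(I)$.

Each start is triggered by an arrival or a departure, so $K(I)\le\sum_iA_i(I)+\sum_eD_e(I)$. By (1),

$$m\le Cnu+m/4+C\sqrt{q(nu+m)}+Cq.$$

Hence $m\le Cnu$, and (1) gives the remaining bound. ∎

Let $h_n=\sum_vH_v((n,\infty))$, which tends to $0$. Set

$$\delta=\max\{h_n^{1/2},n^{-1/10}\},\qquad q_n=n\delta^{1/2},\qquad u_n=\delta^{1/4},\qquad R=\exp(n\delta^{3/4}).$$

A subscript $g$ restricts a process to group $g$. For $t\ge3R$, let $\Gamma_t$ be the event that the following hold for all $s\in u_n\mathbb Z\cap[t-2R,t+R]$, with $I=(s-u_n,s]$:

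$$K(I)\le Cnu_n,\qquad |A_i(I)-n\lambda_iu_n|\le\epsilon_nnu_n,\qquad \Big|Z_{g,e}(s)-\int_{(s-n,s]}\bar F_e(s-r)\,dK_{g,e}(r)\Big|\le\epsilon_nn.$$

By Lemmas 2 and 5 with $q=q_n$ and Markov's inequality, we can choose $C$ and $\epsilon_n\to0$ so that each condition fails with probability at most $\exp(-q_n)$. Since $\log(R/u_n)=o(q_n)$,

$$\mathbb P(\Gamma_t^c)\le\exp(-q_n/2).\tag{15}$$

Take any sequence of paths in $\Gamma_{t_n}$, shift a time in $[t_n-R,t_n]$ to the origin, and divide by $n$. Along a subsequence, the increments of the counting processes converge locally uniformly on $\mathbb R$. We call the result a *fluid limit* and keep the same symbols. With $k_{g,e}=\dot K_{g,e}$, it satisfies

$$0\le k_{g,e}\le C,\qquad Z_{g,e}=\bar F_e*k_{g,e},\qquad \dot D_e=f_e*k_e,\qquad \dot Q_i=\lambda_i-\sum_{e\ni i}k_e.$$

A queue may be identically infinite in the limit, in which case we use only its increments. Relations (12)–(14) hold with $\alpha_i=\lambda_i$ and $\beta_j=\nu_j$, and all $x_e,G_i,Y_j$ are bounded on $\mathbb R$. By compactness, a strict bound on a bounded time interval that holds for all fluid limits also holds, for large $n$, uniformly on $\Gamma_t$.

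### 6.3. The Priority Stage

**Lemma 6.** *For each $\gamma>0$ there are $\eta>0$ and $T_0$, independent of the policy constants, with the following property. Suppose that a fluid limit has $|G_i|\le\eta$ and $Y_j\le\eta$ at all non-root nodes on $[r-T_0,r]$. Then $|\dot D_e(r)-\lambda_e|+|Z_e(r)-z_e^*|\le\gamma$ for every $e$.*

*Proof.* The constant terms in (13) cancel. The kernels have finite norm and their inputs are bounded. Hence (12)–(14) give $|x_e-\lambda_e|\le C\eta+o(1)$ on $[r-T_0/2,r]$, where $o(1)\to0$ as $T_0\to\infty$. This controls $Z_e=a_e*x_e$.

For $\dot D_e$, choose a smooth $\varphi$ with compact support in $(0,\infty)$ and $\|f_e-\varphi\|$ small. Then $|\dot D_e-\varphi*k_e|\le C\|f_e-\varphi\|$, and $\varphi*k_e=(\varphi+\varphi')*x_e$. Now choose $\eta$ small and $T_0$ large. ∎

The *supply* $\Sigma_v$ at a node is $A_i$ for a class and $\sum_{e\ni j}D_e$ for a pool. Call an interval $I$ *regular* if $|\Sigma_v(I)-n|I|\sum_{e\ni v}\lambda_e|\le\gamma_0n|I|$ for every $v$, where $\gamma_0=\min_e\lambda_e/(2|\mathcal I|+2|\mathcal J|)$.

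**Lemma 7.** *Suppose the priority rule is used on $[s,t]$, and this interval is a union of regular intervals of length $u\ge1/n$. Then $W\le C(W(s)+nu)$ on $[s,t]$. Moreover, $W(r)\le Cnu$ for $s+C(W(s)/n+u)\le r\le t$.*

*Proof.* Let $U_v$ be the total stock of the children of $v$. Define recursively $\Pi_v=\Sigma_v-\sum_{v'}\Pi_{v'}$, where the sum is over these children. The nominal rate of $\Pi_v$ is $n\lambda_{e(v)}$. Regularity gives $\Pi_v(I)\ge cn|I|-Cnu$ for every interval $I\subset[s,t]$.

Put $O_v=K_{e(v)}+W_v$. Conservation at $v$ reads $O_v=\Sigma_v-\sum_{v'}O_{v'}+U_v$. By induction,

$$O_v=\Pi_v+U_v+\sum_{v'\text{ below }v}\pm U_{v'}.$$

While $U_v>0$, the node $v$ has no stock and its supply goes to its children. So $O_v$ is constant during such a period. Going back to the last time at which $U_v$ vanished, or to $s$, we obtain

$$U_v(r)\le\big(U_v(s)-cn(r-s)\big)^++Cnu+\sum_{v'\text{ below }v}\sup_{[s,r]}U_{v'}.$$

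Induction from the leaves proves the first assertion, since $W=\sum_vU_v$. For the second, apply the same inequality starting from a time after which all lower $U_{v'}$ are at most $Cnu$. ∎

Fix $\eta$ and $T_0$ from Lemma 6, with $\gamma$ smaller than both $\gamma_0/(2|\mathcal E|)$ and $\min_ez_e^*/2$. Set $\theta=\eta/2$.

Suppose that the conclusion of Lemma 6 holds throughout a fluid interval $[s,r]$ in Stage 3. Apply Lemma 7 with fixed $u$, let $n\to\infty$, and then let $u\downarrow0$. For a constant $C_*\ge1$, this gives

$$W(r)\le C_*W(s),\qquad W(r)=0\ \text{ if }r-s>C_*W(s).\tag{16}$$

Choose $\theta'\in(0,1)$ with $2C_*|\mathcal I|\theta'<\theta/2$.

**Lemma 8.** *There is $T_3$ such that the following hold.*

*(i) On $\Gamma_t$, for large $n$, Stage 3 cannot end at a time in $[t-R,t]$ after lasting $T_3$ or longer.*

*(ii) Suppose that Stage 3 starts at time $0$ in a fluid limit, with $W(0)\le2|\mathcal I|\theta'$. Suppose also that $|G_i|,Y_j\le\eta/2$ at non-root nodes on $[-T_0,0]$. Then the stage does not end in $[0,T_3]$.*

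*Proof.* If $W\le\theta$ on $[s,r]$, integration by parts gives $|G_i(r)|\le\exp(s-r)|G_i(s)|+\theta$ for non-root $i$.

For (i), put the origin at the supposed ending time. If $T_3$ is large, Lemma 6 applies throughout $[-T_3/4,0]$. By (16), $W(0)=0$, and Lemma 6 gives $Z_e(0)>0$. Neither exit condition holds, which is a contradiction.

For (ii), Lemma 6 applies up to the ending time. By (16), $W<\theta/2$ at that time, and again the system is not empty. ∎

### 6.4. The Recovery Stages

**Lemma 9.** *There is a nondecreasing function $\omega(L)=o(L)$, independent of $\varepsilon$, such that every fluid limit satisfies $x_{g,e}\le C\nu_g$ and*

$$\Big|K_{g,e}(s,r]-\mu_e\int_s^rZ_{g,e}\Big|\le\nu_g\,\omega(r-s).$$

*Suppose that on $(s,r)$ the group $g$ is fully busy and starts jobs only on edge $e$. Then*

$$|K_{g,e}(s,r]-\mu_e\nu_g(r-s)|\le\nu_g\,\omega(r-s),$$

*and $x_{g,e'}(r)-\mu_e\nu_g\mathbf 1\{e'=e\}\to0$ uniformly as $r-s\to\infty$.*

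*Proof.* We have $x_{g,e}=a_e^{-1}*Z_{g,e}$, $0\le Z_{g,e}\le\nu_g$ and $k_{g,e}=x_{g,e}+\dot x_{g,e}$. The kernel $a_e^{-1}$ has total mass $\mu_e$. The first assertions follow with $\omega(L)=C+\sum_e\int(v\wedge L)\,|a_e^{-1}|(dv)$.

The bound on $x_{g,e'}$ shows that the group has at most $C\nu_g$ starts per unit time. Thus, at time $v>s$, the jobs started before $s$ occupy at most $C\nu_g\sum_{e'}\int_{(v-s-1)^+}^\infty\bar F_{e'}$ of its servers. This tends to $0$ as $v-s\to\infty$. The remaining assertions follow after enlarging $\omega$. ∎

We first examine Stage 0. If a non-root queue $Q_i$ is positive on $(s,r)$, then class $i$ keeps its fixed groups and its swing group busy. By (11) and Lemma 9,

$$Q_i(r)-Q_i(s)\le-\gamma_i(r-s)+C\omega(r-s)\le C_0/4-\gamma_i(r-s)/2.$$

We choose $C_0$, depending on $\varepsilon$, so that the last inequality holds. There is then $L_0$ with the following property. On $\Gamma_t$, for large $n$ and $s\in[t-R,t]$, if Stage 0 covers $[s,s+L_0]$, then for $i\ne\hat\imath$,

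$$Q_i(s+L_0)\le\max\{Q_i(s)-n,\ C_0n/2\},\qquad \sup_{[s,s+L_0]}Q_i\le Q_i(s)+C_0n/2.\tag{17}$$

**Lemma 10.** *The constants $\varepsilon,T_1,T_2,\Theta$ can be chosen so that the following holds on $\Gamma_t$ for large $n$. If Stage 1 starts in $[t-R,t-R/2]$, the next Stage 3 lasts until time $t$.*

*Proof.* Consider a fluid limit in which Stage 1 starts at $0$. We will take $\Theta$ so large that $Q_{\hat\imath}>0$ on $[0,T_1+T_2]$. This is possible because the start rates are bounded.

*Stage 1 makes all queues positive.* For a nonempty set $B$ of non-root classes, let $V_B=\sum_{i\in B}w_iQ_i$. Suppose that all classes outside $B$ have positive queues on $(s,r)$. Then jobs of $B$ start only in groups owned by $B$. Lemma 9, (2) and (11) give

$$V_B(r)-V_B(s)\ge\sum_{i\in B}w_i(\lambda_i-c_i)(r-s)-C\omega(r-s)\ge c'(r-s)-C',$$

where $c'>0$ and $C'$ depend on $\varepsilon$.

It follows by downward induction on $B$ that $V_B(r)\ge c'r-C'|\mathcal I\setminus B|$. Indeed, if no queue outside $B$ vanishes on $[0,r]$, take $s=0$. Otherwise let $s$ be the last time at which one does, say $Q_k(s)=0$, and use $V_B(s)=V_{B\cup\{k\}}(s)$. Thus all non-root queues are at least $1$ on $[T',T_1]$, for some $T'$ depending on $\varepsilon$ but not on $T_1$.

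*Stage 2 brings the non-root queues near $\theta'$.* As long as all queues remain positive, every group starts only jobs of its owner. Let $\zeta$ be a small fixed multiple of $\varepsilon\kappa^{|\mathcal I|}$. By Lemma 9, we can take $T_1-T'$ so large that, after $T_1$, each fixed group has all its $x_{g,e}$ within $\zeta$ of their limits. Its starts on its owner's edge over $(s,r]$ then differ from $\mu_e\nu_g(r-s)$ by at most $\zeta(2+r-s)$.

For the swing groups that can serve class $i$, the error in Lemma 9 is at most $C\varepsilon_i\omega(r-s)$. Since $\gamma_i$ is proportional to $\varepsilon_i$, (11) yields

$$\begin{aligned}Q_i(r)-Q_i(s)&\le-\gamma_i(r-s)/2+C\varepsilon&&\text{if }Q_i>\theta'\text{ on }(s,r),\\ Q_i(r)-Q_i(s)&\ge-C\varepsilon&&\text{if }Q_i<\theta'\text{ on }(s,r).\end{aligned}$$

Here $C$ does not depend on $\varepsilon$. Take $C\varepsilon<\theta'/2$. The second inequality shows that no queue ever vanishes during Stage 2. Since $Q_i(T_1)\le C_0+\lambda_iT_1$, the first gives $Q_i(T_1+T_2)\le2\theta'$ for a large $T_2\ge T_0$.

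Throughout Stage 2 we have $Y_j=0$ and $x_e=\lambda_e+O(\varepsilon)$, and hence $G_i=O(\varepsilon)$. For small $\varepsilon$, the hypotheses of Lemma 8(ii) therefore hold when Stage 3 starts. Parts (ii) and (i) of that lemma complete the proof. ∎

**Lemma 11.** *For every $k$, the event that Stage 3 does not cover $[t-R/3,t]$ has $\overline{\mathbb P}$-probability $o(n^{-k})$.*

*Proof.* We first show that the non-root queues are of order $n$. On $\Gamma_s$, such a queue is at most $Cn$ unless the policy is in Stage 0. If $Q_i(s)/n$ is large enough, Stage 0 therefore covers $[s,s+L_0]$, and (17) applies.

Hence, for a large $C_2$, the process $U=(Q_i-(C_2-1)n)^+$ satisfies

$$U(s+L_0)-U(s)\le-n\mathbf 1\{Q_i(s)>C_2n\}\qquad\text{on }\Gamma_s.$$

Off $\Gamma_s$, this increment is at most $A_i(s,s+L_0]$. Take expectations and average over $s$. By (15) and the Cauchy–Schwarz inequality,

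$$\overline{\mathbb P}(Q_i(s)>C_2n)\le C\exp(-q_n/4).$$

We may thus assume that $\Gamma_t$ occurs and that all non-root queues are at most $C_2n$ at time $t-R$.

By Lemmas 8(i) and 10, either Stage 3 covers $[t-R/3,t]$, or Stage 0 covers $[t-R+T_1+T_2+T_3,\ t-R/2]$. Suppose the latter, and put $t_0=t-R+n$. By (17), the non-root queues are at most $C_0n$ on $[t_0,t-R/2]$. Since Stage 0 has not ended, also $Q_{\hat\imath}<\Theta n$ there. We show that this is very unlikely.

Let $T=C_4/\delta$, with $C_4$ chosen below. For $[s-n,s+T]\subset[t_0,t-R/2]$, put

$$\mathcal A_s=\sum_i\int_s^{s+T}\!\!\int_{(s-n,r]}H_i(r-v)\,dA_i(v)\,dr,\qquad \mathcal N_s=\sum_j\int_s^{s+T}H_j*\sum_{e\ni j}M_e'\,dr.$$

Integrate (5) over $[s,s+T]$. Use the positivity of the kernels, the inequality $\sum_{e\ni j}Z_e'\le N_j$, and the bounds on the queues. This gives

$$\mathcal A_s\le T\sum_jy_jN_j+C_3n+\mathcal N_s,$$

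with $C_3$ independent of $T$. Also $T\sum_jy_jN_j-\mathbb E\mathcal A_s\le T(\sigma_n+Cnh_n)=o(n)$. Consequently,

$$\mathcal A_s-\mathbb E\mathcal A_s\le(C_3+1)n+\mathcal N_s.\tag{18}$$

Call $s$ a *surge* if $\mathcal A_s-\mathbb E\mathcal A_s>(C_3+2)n$. We claim that a surge has probability at least $\exp(-C\delta n)$.

Let $m_0=\lambda_{\hat\imath}^nT/2$. By Stirling's formula, class $\hat\imath$ has exactly $\lceil(1+\delta)m_0\rceil$ arrivals in $[s,s+T/2]$ with probability at least $\exp(-C\delta n)$. For large $n$, each such arrival contributes at least $w_{\hat\imath}/2$ to $\mathcal A_s$. Conditioning on this count therefore raises the mean of $\mathcal A_s$ by at least $C_4\lambda_{\hat\imath}^nw_{\hat\imath}/4$. This exceeds $(C_3+3)n$ if $C_4$ is large. The conditional variance is $O(nT)=o(n^2)$, so Chebyshev's inequality proves the claim.

The interval $[t_0,t-R/2]$ contains at least $cR/n$ disjoint windows $[s-n,s+T]$, and their surge events are independent. Since $\log R=n\delta^{3/4}\gg n\delta$, one of them is a surge except with probability at most $\exp(-n)$.

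The first surge $s$ is determined by the arrivals alone. The conditional form of Lemma 2, with $q=\log^2n$, gives $\|\mathcal N_s\|_q\le CT\sqrt n\log n=o(n)$. Hence $\mathbb P(\mathcal N_s>n)\le\exp(-\log^2n)$. But (18) requires $\mathcal N_s>n$ at a surge. ∎

### 6.5. Tightness on the Diffusion Scale

**Proposition 2.** *For every $k$,*

$$\overline{\mathbb P}\Big(\sup_{[t-\log^2n,\,t]}W>Cn^{1/3}\Big)=o(n^{-k}).\tag{19}$$

*Moreover, $[\![G_i]\!]+[\![Y_j]\!]=O(n^{1/3})$ at non-root nodes.*

*Proof.* By Lemma 11 and (15), we may assume that $\Gamma_t$ occurs and Stage 3 covers $[t-R/3,t]$. Consider any fluid limit with origin in $[t-n,t]$. As in the proof of Lemma 8(i), $W=0$ on $(-\infty,0]$. By Lemma 6, $\dot D_e=\lambda_e$ there.

Choose a continuous $\varphi$ of compact support with $\|f_e-\varphi\|\le\epsilon$ for large $n$. It follows that $|n^{-1}\varphi*dK_e-\lambda_e|\le C\epsilon$ on $[t-n,t]$ for large $n$.

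Cover $[t-2\log^2n,t]$ by consecutive intervals $I$ of length $u=n^{-2/3}$, the last ending at $t$. By Lemma 5 with $q=\log^2n$,

$$\Big\|D_e(I)-\int_I\varphi*dK_e\,dr\Big\|_q\le C\epsilon nu+C\sqrt{qnu}.$$

For small fixed $\epsilon$, Markov's inequality and a union bound show that all these intervals are regular, except with probability $o(n^{-k})$. Lemma 7 gives (19).

By (12) and Lemma 2, $\sup_t\|G_i(t)\|_4\le Cn$. Outside the event in (19),

$$|G_i(t)|\le Cn^{1/3}+\exp(-\log^2n)\,|G_i(t-\log^2n)|.$$

The last assertion now follows from the Cauchy–Schwarz inequality and $Y_j\le Cn$. ∎

*Proof of Theorem 1(b).* By Proposition 2, the process in (13) can be written as $\xi=-\sigma_n/y_{\hat\jmath}+\xi_0+\xi_1$. Here $[\![\xi_1]\!]=O(n^{1/3})$ and

$$\xi_0=\sum_ib_i*\chi*(dA_i-\lambda_i^n\,dt)-\sum_jb_j*\sum_{e\ni j}M_e.$$

By Lemma 2, $\sup_t\|\xi_0(t)\|_2\le C\sqrt n$. Then (14) gives $[\![Y_{\hat\jmath}]\!]\le C\sqrt n$, and inverting $a_{e_*}$ in (13) gives $[\![G_{\hat\imath}]\!]\le C\sqrt n$. Solving (12) and using $Z_e=a_e*x_e-M_e$, we get $[\![Z_e-nz_e^*]\!]\le C\sqrt n$ for every $e$. It remains to control $Q_{\hat\imath}$.

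Since $(\chi*Q_{\hat\imath})'=G_{\hat\imath}$, we have

$$|Q_{\hat\imath}(t+s)-Q_{\hat\imath}(t)|\le|G_{\hat\imath}(t+s)|+|G_{\hat\imath}(t)|+\int_t^{t+s}|G_{\hat\imath}|.\tag{20}$$

Let $\rho_L=L^{-1}\mathbf 1_{[0,L]}$. We claim that

$$[\![\rho_L*\xi_0]\!]\le\epsilon(L)\sqrt n,\qquad\text{where }\epsilon(L)\to0\text{ as }L\to\infty.\tag{21}$$

Each smoothed arrival term has variance at most $Cn/L$. The quantity $\rho_L*M_e(t)$ is a martingale sum. A job of length $\tau$ started at $s$ contributes, up to sign and centering, $(\rho_L*\mathbf 1_{[0,\tau)})(t-s)$. This function of $t$ has integral $\tau$ and is bounded by $1\wedge(\tau/L)$. Since $K_e\le A_i$,

$$[\![\rho_L*M_e]\!]^2\le Cn\,\mathbb E\big[S_e\,(1\wedge S_e/L)\big].$$

Dominated convergence proves (21).

Now fix $\ell\ge0$. When $Q_{\hat\imath}>\ell$, we have $Y_{\hat\jmath}=0$. So (13) implies

$$(Q_{\hat\imath}-\ell)^+\le\xi\,\mathbf 1\{Q_{\hat\imath}>\ell\}+f_{e_*}*(Q_{\hat\imath}-\ell)^+.$$

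The integral of the last term over $[0,T]$ is at most that of the left side. Thus $\int_0^T\xi\mathbf 1\{Q_{\hat\imath}>\ell\}\,dt\ge0$. Averaging over $\ell\in[0,r\sqrt n]$, we get

$$\int_0^T\xi\,\Psi\,dt\ge0,\qquad \Psi=\min\{1,Q_{\hat\imath}/(r\sqrt n)\}.\tag{22}$$

Replacing $\xi_0$ by $\rho_L*\xi_0$ in $\overline{\mathbb E}(\xi_0\Psi)$ amounts to replacing $\Psi(t)$ by its average over $[t,t+L]$. By (20), this changes $\Psi$ by at most $C(2+L)/r$ in the seminorm $[\![\cdot]\!]$. Hence (21) and (22) give

$$\frac{\sigma_n}{y_{\hat\jmath}\sqrt n}\ \overline{\mathbb P}\big(Q_{\hat\imath}>r\sqrt n\big)\le\epsilon(L)+\frac{C(2+L)}r+Cn^{-1/6}.$$

The coefficient on the left has a positive limit because $\vartheta_p>0$. Let $n\to\infty$, then $r\to\infty$, and then $L\to\infty$. This proves tightness of $Q_{\hat\imath}/\sqrt n$, and (20) extends it to integrals over unit windows. Together with (19) and the bound on $Z_e$, this proves (3). ∎

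*Proof of the last assertion of Theorem 1.* Include in the state the queues, the class and age of the job at each server and, for (b), the stage and its timer. With Poisson arrivals, both nonpreemptive policies then give Markov processes.

For large $n$, the tightness bounds above verify the hypothesis of Lemma 4. Both policies serve some job whenever the system is nonempty. If $L'>(\ell+1)L+T_1+T_2$, the event in that lemma therefore ends in the initial state: empty and, for (b), in Stage 0.

The process regenerates in this state and spends a positive fraction of time there, so the mean cycle length is finite. The state is accessible from every state. Hence the invariant law is unique and equals the long-run occupation law. Its tightness follows from (3). ∎

## 7. Concluding Remarks

The SWSS criterion depends on the service laws only through their means, and finite means are all that is needed for it to hold. Two refinements are not settled here.

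First, we do not know whether a policy can be both nonpreemptive and work conserving when the service laws are singular, for example deterministic, or when the arrivals are general renewal processes. Densities enter through the invertibility of $a_e$ and the smoothing in Lemmas 5 and 6. Poisson arrivals supply the exponential estimates behind (15) and Lemma 11.

Second, in the borderline case $\vartheta_p=0$ with $\vartheta_p^n>0$, we rule out tightness over unit time windows, as in (3). We do not rule out tightness at a single time, which would allow very tall and very short peaks in the queues. HAP treat this borderline case only for the limiting diffusion.
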